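\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}\def\e{\mathrm e}\def\p{\partial}\def\dif{\mathrm d}
\def\div{\operatorname{div}}\def\Law{\operatorname{Law}}
\def\bC{\mathbf C}\def\bP{\mathbf P}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\mC{\mathbb C}\def\mD{\mathbb D}\def\mE{\mathbb E}\def\mP{\mathbb P}
\def\mQ{\mathbb Q}\def\mR{\mathbb R}\def\mW{\mathbb W}
\def\sF{\mathscr F}\def\sH{\mathscr H}\def\fc{\mathfrak c}
\def\<{\langle}\def\>{\rangle}\def\fL{\Delta^{\frac\alpha2}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}
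\newcommand{\step}[1]{\par\smallskip{\bf (Step #1):}}
\allowdisplaybreaks

\begin{document}

\title[Large deviations under the unified condition]{Large deviations for mean-field particle systems driven by $\alpha$-stable processes under the unified condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\it Keywords: large deviations; $\alpha$-stable process; singular interaction; McKean--Vlasov SDEs.}

\begin{abstract}
Let $\alpha\in(0,2]$. We prove the full large deviation principle on path space for particles that are driven by independent $\alpha$-stable processes and interact through a H\"older (Besov) kernel $K\in\bC^\beta$ with $\beta>1-\alpha$. This is the condition under which the limiting McKean--Vlasov SDE is known to be well posed. The kernel may be a distribution, it need not be mollified, and the initial law is arbitrary. For $\beta\le\frac{1-\alpha}2$ we add a product condition, which serves to define the particle system and holds for all divergence-free kernels.
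\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $T>0$, $\alpha\in(0,2]$ and a probability measure $\mu_0$ on $\mR^d$. We study the particle system
\begin{equation}\label{PS}
\dif X^i_t=\frac1N\sum_{j\ne i}K_t(X^i_t-X^j_t)\,\dif t+\dif L^i_t,\qquad i=1,\dots,N.
\end{equation}
The $X_0^i$ have law $\mu_0$, the $L^i$ are L\'evy processes with generator $\fL:=-(-\Delta)^{\frac\alpha2}$, and all of these are independent. The kernel $K_t$ lies in the Besov space $\bC^\beta=\mathbf B^\beta_{\infty,\infty}$. The formal limit of \eqref{PS} is the McKean--Vlasov SDE
\begin{equation}\label{MV}
\dif\bar X_t=(K_t*\mu_t)(\bar X_t)\,\dif t+\dif L_t,\qquad\mu_t=\Law(\bar X_t).
\end{equation}
For an ordinary SDE with a $\beta$-H\"older drift, the theory has two exponents (see \cite{CZZ21}):
\begin{itemize}
\item[(i)] $\beta>1-\alpha$ gives weak well-posedness;
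\item[(ii)] $\beta>1-\frac\alpha2$ gives strong well-posedness.
\end{itemize}
Hao \cite{Hao25} proved that the first condition already makes \eqref{MV} strongly well posed for every $\alpha\in(0,2)$; for $\alpha=2$ see \cite{CJM25}. In that proof the smoothness of $\mu_t$ passes through the convolution and places the drift in $L^2_T\bC^\gamma$ with $\gamma>1-\frac\alpha2$. Following \cite{Hao25}, we call $\beta>1-\alpha$ the unified condition.

\begin{remark}
Laws of large numbers for \eqref{PS} with stable noise and H\"older kernels are proved in \cite{Ca22} for $\alpha>1$ and in \cite{HRW24} for $\alpha<1$. Pathwise convergence in \cite{HRW24} requires $\beta>1-\frac\alpha2$. Distributional kernels are treated in \cite{HJMRZ24} after an $N$-dependent mollification. That paper lists as open the extension of the Brownian theory of unmollified singular systems to stable noise or to rougher kernels.
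\end{remark}

Equation \eqref{MV} describes only the typical behaviour of the empirical measure
$$
\mu^N:=\frac1N\sum_{i=1}^N\delta_{X^i}\in\cP(\mD),\qquad\mD:=D([0,T];\mR^d).
$$
A large deviation principle (LDP) also gives the exponential cost of every other behaviour. An atypical evolution does not solve the Fokker--Planck equation, which is the source of the smoothness of $\mu_t$. We are thus led to ask:
\begin{equation}\label{Q}
\text{\it Does $\mu^N$ satisfy an LDP under the unified condition $\beta>1-\alpha$?}\tag{Q}
\end{equation}

There are two classical routes to such a theorem. The first changes the drift by Girsanov's formula. For Brownian noise it underlies the work of Dawson and G\"artner \cite{DG87} and the control approach of \cite{BDF12}. The closest result to ours is \cite{HHMT24}, which treats Brownian particles whose kernel is a function in the subcritical $L^q_tL^p_x$ class. Brownian vortex and Riesz systems are studied in \cite{CG22,HC23} through their energy structure, and interaction through jump rates is studied in \cite{Le95}. This route is closed for $\alpha<2$, where a change of drift makes the laws singular. Nor can it remove a general distributional drift when $\alpha=2$.

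The second route, due to Tanaka \cite{Ta84} (see also \cite{CDFM20}), writes $\mu^N$ as a continuous function of the empirical measure of the noises. It allows general additive noise, but it rests on Lipschitz-type stability. For $\beta<1-\frac\alpha2$ the strong theory does not even say that the particles are functions of the noises. For Brownian SDEs, strong solutions can indeed fail to exist below this exponent \cite{HR26}. As far as we know, \eqref{Q} was open for general H\"older kernels when $\alpha<2$, and for general distributional kernels when $\alpha=2$.

We assume throughout that
\begin{equation}\label{H}
K\in L^\infty_T\bC^\beta\quad\text{for some }\beta>1-\alpha.\tag{\bf H}
\end{equation}
If $\beta\le\frac{1-\alpha}2$, which can happen only for $\alpha>1$, we also require the product in the generator of \eqref{PS} to make sense: for some $\sigma\in(1,\alpha+\beta)$,
\begin{equation}\label{M}
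\sup_{t\le T}\|K_t\cdot\nabla g\|_{\bC^\beta}\le C\|g\|_{\bC^\sigma},\qquad g\in C_b^\infty.\tag{\bf M}
\end{equation}
This holds if $\div K\in L^\infty_T\bC^{-1}$, and also if $K\in L^\infty_TL^p$ with $p>\frac d{\alpha-1}$ (Lemma \ref{lemM}).

Put $Z^i:=X_0^i+L^i$ and let $\mW\in\cP(\mD)$ be its law. Let $K^\eps:=K*\varrho_\eps$, where $\varrho_\eps$ is a standard mollifier, and set $K^0:=K$. For $\eps>0$ the system with kernel $K^\eps$ is solved path by path. By a \emph{solution} with kernel $K$ we mean a family $(X^i,Z^i)_{i\le N}$ whose law is a limit point of these solutions as $\eps\to0$. Solutions exist and the law of $(X^i)_{i\le N}$ is unique (Proposition \ref{wp}). For $\beta>0$ this is the usual weak solution.

For $q\in\cP(\mD)$ with time marginals $q_t$, write $B^q_t:=K_t*q_t$. Call $q$ \emph{admissible} if $B^q\in L^1_T\bC^s$ for some $s>0$. When $\beta>0$ every $q$ is admissible. For admissible $q$ the linear SDE
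\begin{equation}\label{lin}
\dif X_t=B^q_t(X_t)\,\dif t+\dif L_t,\qquad\Law(X_0)=\mu_0,
\end{equation}
has a unique weak solution (Lemma \ref{linear}), whose law we denote by $\Gamma(q)$. With $H$ the relative entropy, define
$$
I(q):=\begin{cases}H(q\,|\,\Gamma(q)),&\text{if $q$ is admissible},\\+\infty,&\text{otherwise}.\end{cases}
$$

Our main theorem answers \eqref{Q}.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$ and $\mu_0\in\cP(\mR^d)$. Assume \eqref{H}, together with \eqref{M} if $\beta\le\frac{1-\alpha}2$. Let $\eps_N\ge0$ tend to $0$, the choice $\eps_N\equiv0$ being allowed, and let $\mu^N$ be the empirical measure of \eqref{PS} with kernel $K^{\eps_N}$.
\begin{itemize}
\item[(i)] The sublevel sets of $I$ are compact, and for every Borel set $O\subset\cP(\mD)$,
\begin{align*}
-\inf_{O^\circ}I&\le\liminf_{N\to\infty}\frac1N\log\mP(\mu^N\in O)\\
&\le\limsup_{N\to\infty}\frac1N\log\mP(\mu^N\in O)\le-\inf_{\overline O}I.
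\end{align*}
\item[(ii)] If $I(q)<\infty$, then $B^q\in L^2_T\bC^\gamma$ for some $\gamma>1-\frac\alpha2$, and \eqref{lin} is strongly well posed. Under $q$, the path $X$ is the value of the strong solution map at $Z:=X-\int_0^\cdot B_t^q(X_t)\dif t$, and $I(q)=H(q\circ Z^{-1}\,|\,\mW)$.
\end{itemize}
\end{theorem}

Thus the gain of regularity found in \cite{Hao25} holds for every evolution that the particles can follow at finite cost. It also implies that, up to an exponentially rare event, almost all particles stay close to strong solutions of \eqref{MV}.

\begin{corollary}\label{cor}
The function $I$ has exactly one zero, and it is the law of a strong solution of \eqref{MV}. Let $\bar X^i$ be this solution with data $(X^i_0,L^i)$. Then for every $a>0$,
$$
\limsup_{N\to\infty}\frac1N\log\mP\Big(\#\big\{i:\sup_{t\le T}|X^i_t-\bar X^i_t|\ge a\big\}\ge aN\Big)<0 .
$$
\end{corollary}

\begin{remark}
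Our hypotheses are dictated by the case $N=2$. If $0<\beta<1-\alpha$, $d=1$, $\mu_0=\delta_0$ and $K(x)=\operatorname{sgn}(x)(|x|^\beta\wedge1)$, then $X^1-X^2$ is not unique in law, by \cite{TTW74}.

If $1-\alpha<\beta<\frac{1-\alpha}2$, the $\bC^\beta$ norm alone does not control the system; compare \cite{KP23}. Choose $b\in(\frac{\alpha-1}2,-\beta)$. The kernels $\lambda^b(\cos\lambda x_1-\sin\lambda x_1,0,\dots,0)$ tend to $0$ in $\bC^\beta$ as $\lambda\to\infty$. The first coordinate $\varphi$ of $\lambda(X^1-X^2)$ has drift $-\lambda^{1+b}\sin\varphi$, and It\^o's formula gives, for $k=1,2$,
$$
2(k\lambda)^\alpha\int_0^T\cos k\varphi\,\dif t=k\lambda^{1+b}\int_0^T\sin\varphi\,\sin k\varphi\,\dif t+O_{L^2}(\lambda^{\alpha/2}).
$$
Since $1+b<\alpha$, the case $k=2$ shows that $\int_0^T\sin^2\varphi\,\dif t\to T/2$. By the case $k=1$, the total drift $\lambda^b\int_0^T\cos\varphi\,\dif t$ of $X^1+X^2$ is asymptotic in probability to $\frac T4\lambda^{1+2b-\alpha}$, which diverges.

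We do not treat the endpoint $\beta=1-\alpha$. For $\alpha=2$ it contains the planar Biot--Savart kernel.
\end{remark}

\head{Scaling analysis:}

The following heuristic explains the exponent. To maintain a modulation of the density of relative size $a$ at length scale $\delta$ costs entropy $a^2\delta^{-\alpha}$ per particle. At finite cost we thus have $a\lesssim\delta^{\alpha/2}$, and the drift oscillates at scale $\delta$ by $v\lesssim\delta^{\beta+\alpha/2}$.

A velocity error $v$ cannot be removed exactly when $\alpha<2$. It can be removed up to precision $\delta$ by inserting jumps of size $\delta$ at rate $v/\delta$. The noise already makes such jumps at rate $\delta^{-\alpha}$, so the additional entropy is
$$
(v/\delta)^2\,\delta^{\alpha}\approx\delta^{2(\alpha+\beta-1)} .
$$
This tends to $0$ exactly when $\beta>1-\alpha$. The cruder bound $v\lesssim\delta^\beta$ would require $\beta>1-\frac\alpha2$.

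\head{Sketch of the proof of Theorem \ref{main}:}

For the upper bound we use exponential martingales built from \eqref{lin} with a smoothed kernel. The high frequencies of $K$ must then be negligible at exponential scale. We obtain this from an exponential Krylov estimate for all $N$ particles at once (Lemma \ref{krylov}). It is proved by summing a perturbation series over interaction diagrams, in the spirit of the interaction graphs of \cite{GM97}. Each singular vertex is smoothed by the free motion of a single particle.

For the lower bound we sample $N$ independent paths from $q$ and feed their noises into \eqref{PS}. We insert small jumps to keep each particle close to its own sample path. The idea of steering one solution towards another and paying for it by a change of measure is taken from generalized couplings \cite{KS20}. As in \cite{BDF12}, we let $N\to\infty$ by compactness, but we need no uniqueness for the controlled limit equation. Instead, Proposition \ref{track} shows that all its solutions stay close to $q$, at a vanishing extra cost.

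\head{Structure of the paper:}

Section \ref{S2} collects tools on Besov spaces, stable processes and entropy. Section \ref{S3} contains the estimates that are uniform in $N$ and in the mollification. Section \ref{S4} studies laws of finite entropy. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{S5}.

\head{Conventions and notations:}

The space $\mD$ has the Skorokhod topology, $\mC:=C([0,T];\mR^d)$ has the uniform norm, and spaces of measures have the weak topology. We write $L^p_T\mathbb B:=L^p([0,T];\mathbb B)$, and $C_b^\infty$ denotes the smooth functions that are bounded with all their derivatives. The constants implicit in $\lesssim$ do not depend on $N$, $\eps$, $\delta$ or on frequency indices.

Time convolution is $(k\star y)(t):=\int_0^tk(t-r)y(r)\dif r$. By Gronwall's inequality we mean the following fact: if $y\le g+k\star y$ with nonnegative $y,g,k\in L^1(0,T)$, then $y\le\sum_{n\ge0}k^{\star n}\star g$. In particular $\|y\|_{L^p}\le C_k\|g\|_{L^p}$. Moreover $y\lesssim t^{-a}$ when $g\lesssim t^{-a}$ and $k\lesssim t^{-\theta}$ with $a,\theta\in[0,1)$.

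\section{Preliminaries}\label{S2}

\subsection{Besov spaces}
Choose a smooth radial function $\chi$, equal to $1$ on $\{|\xi|\le1\}$ and to $0$ on $\{|\xi|\ge\frac32\}$. Let $S_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\xi)$. Put $\cR_{-1}:=S_{-1}$ and $\cR_j:=S_j-S_{j-1}$ for $j\ge0$, and let $\phi_j$ be the convolution kernel of $\cR_j$. Then
$$
\|f\|_{\bC^s}:=\sup_{j\ge-1}2^{js}\|\cR_jf\|_\infty .
$$
Let $P_t:=\e^{t\fL}$ and $\tau_zf:=f(\cdot-z)$. We use Bernstein's inequality and the following standard estimates (see \cite[Chapter 2]{BCD11} and \cite{CJM25}). For $t\in(0,T]$, $s\le s'$, $0<a<a'$ and $0\le b\le1$,
\begin{gather}
\|P_tf\|_{\bC^{s'}}\lesssim t^{-\frac{s'-s}\alpha}\|f\|_{\bC^s},\qquad\|P_tf\|_\infty\lesssim t^{-\frac a\alpha}\|f\|_{\bC^{-a}},\label{heat}\\
\|fg\|_{\bC^{-a}}\lesssim\|f\|_{\bC^{-a}}\|g\|_{\bC^{a'}},\qquad\|f-\tau_zf\|_{\bC^{s-b}}\lesssim|z|^b\|f\|_{\bC^s}.\label{prod}
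\end{gather}
For a finite signed measure $m$, Young's inequality gives
\begin{equation}\label{conv}
\|K_t*m\|_{\bC^s}\lesssim\sum_j2^{j(s-\beta)}\|\cR_jm\|_1,\qquad\|K_t*m\|_\infty\lesssim\sum_j2^{-j\beta}\|\cR_jm\|_1 .
\end{equation}

\begin{lemma}\label{lemM}
Assume \eqref{H} with $\beta<0$. Then \eqref{M} holds in each of the following cases: {\rm(a)} $\beta>\frac{1-\alpha}2$; {\rm(b)} $\div K\in L_T^\infty\bC^{-1}$; {\rm(c)} $K\in L^\infty_TL^p$ and $\beta=-d/p$.
\end{lemma}

\begin{proof}
Case (c) follows from the embedding $L^p\subset\bC^{-d/p}$. For the others we use Bony's decomposition of $K\cdot\nabla g$ \cite[Theorems 2.82 and 2.85]{BCD11}. Both paraproducts are bounded in $\bC^\beta$ by $C\|g\|_{\bC^\sigma}$ for any $\sigma>1$. The resonant product $\circ$ maps $\bC^s\times\bC^{s'}$ to $\bC^{s+s'}$ when $s+s'>0$. In case (a), choose $\sigma\in(1-\beta,\alpha+\beta)$. In case (b), write $K\circ\nabla g=\div(K\circ g)-(\div K)\circ g$ and use $\beta+\sigma>0$ and $\sigma>1$.
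\end{proof}

The statements to be proved do not involve $\beta$, so we may decrease it. We fix the following parameters for the rest of the paper.
\begin{itemize}
\item If $\alpha>1$, then $\beta<0$, condition \eqref{M} holds, and $\eta\in(-\beta,\alpha-\sigma)$.
\item If $\alpha\le1$, then $0<\beta<1-\frac\alpha2$, $\sigma\in(1,\alpha+\beta)$ and $\eta:=0$. In this case $\bC^{-\eta}$ is to be read as $L^\infty$.
\end{itemize}
In both cases $0\le1-\frac\alpha2<\beta+\frac\alpha2<1$. Choose $\sigma'\in(\sigma,\alpha+\beta)$ and put
$$
\vartheta:=(\eta+\beta)\wedge(\sigma'-\sigma)\in(0,1).
$$
The bounds in \eqref{H} and \eqref{M} are invariant under translations. Hence they pass to $K*m$, up to the factor $|m|(\mR^d)$. If $m(\mR^d)=1$, we also have
\begin{equation}\label{small}
\sup_{t,y}\|\tau_y(K_t-K_t*m)\cdot\nabla g\|_{\bC^{-\eta}}\lesssim\|g\|_{\bC^{\sigma'}}\int|z|^\vartheta|m|(\dif z),
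\end{equation}
and the same holds with $K^\eps$ in place of $K$. For $\alpha\le1$ this is H\"older continuity. For $\alpha>1$ it follows from \eqref{M}, \eqref{prod} and the identity
$$
(K-\tau_zK)\cdot\nabla g=(1-\tau_z)(K\cdot\nabla g)+\tau_zK\cdot\nabla(\tau_zg-g).
$$

\subsection{$\alpha$-stable processes}
For $\alpha<2$ the L\'evy measure of $L$ is $\nu(\dif z)=c_{d,\alpha}|z|^{-d-\alpha}\dif z$. For $\alpha=2$, the process $L/\sqrt2$ is a Brownian motion. We need the frequency-localized maximum principle of \cite{WZ11} together with its $L^1$ version. The short proof below is related to the low-frequency perturbation argument of \cite{Li13}.

\begin{lemma}\label{MP}
There is $c_0>0$ such that the following holds with $e_j(t):=\exp(-c_02^{j\alpha}t)$. Let $U\in L^1_TC_b^\infty$ be a vector field, with $U=0$ if $\alpha=2$. Let $p\in\{1,\infty\}$ and $f\in L^1_TL^p$. Suppose that $w\in L^\infty_TL^p$ has spectrum in the support of $\hat\phi_j$ and solves
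\begin{align*}
\p_tw&=\fL w+U\cdot\nabla w+f&&\text{if }p=\infty,\\
\p_tw&=\fL w-\div(Uw)+f&&\text{if }p=1.
\end{align*}
Then $\|w_t\|_p\lesssim e_j(t)\|w_0\|_p+(e_j\star\|f\|_p)(t)$, uniformly in $U$.
\end{lemma}

\begin{proof}
For $j=-1$ this follows from the contractivity of the evolution. Let $j\ge0$. For $\alpha=2$ use \cite[Lemma 2.4]{BCD11}. For $\alpha<2$, take an even Schwartz probability density $\varphi$ with spectrum in $\{|\xi|\le\frac14\}$, and put $\varphi_j:=2^{jd}\varphi(2^j\cdot)$. If $c_0$ is small, then $c_02^{j\alpha}\varphi_j(z)\dif z\le\nu(\dif z)$ for every $j$. Hence
$$
\mathcal L_ju:=\fL u-c_02^{j\alpha}(\varphi_j*u-u)
$$
is a symmetric L\'evy generator. Since $\varphi_j*w=0$, we have $\fL w=\mathcal L_jw-c_02^{j\alpha}w$. The evolution generated by $\mathcal L_j+U\cdot\nabla$ contracts $L^\infty$, and its adjoint contracts $L^1$. Duhamel's formula gives the claim.
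\end{proof}

\subsection{Relative entropy}
Recall that $H(Q|P)=\sup_F\{\<Q,F\>-\log\<P,\e^F\>\}$ over bounded measurable $F$. On $\mD$ it suffices to take $F$ bounded and of the form
\begin{equation}\label{cyl}
\e^{F}=\sum_{k=1}^{k_0}\prod_{l=0}^{l_0}f_{k,l}(X_{t_l}),\qquad f_{k,l}\in C_b^\infty,\quad0=t_0<\dots<t_{l_0}=T,
\end{equation}
with the interior times in any prescribed dense set. This follows from martingale convergence and the Stone--Weierstrass theorem.

We say that a semimartingale $Z$ is \emph{stable with control $\kappa$} in the following situations. If $\alpha<2$, then $\kappa_t(z)\ge0$ is predictable, the jump measure of $Z$ has compensator $\kappa_t(z)\nu(\dif z)\dif t$, there is no Gaussian part, and the drift characteristic is $\int_{|z|\le1}z(\kappa_t(z)-1)\nu(\dif z)\dif t$. With $\Theta(k):=k\log k-k+1$ we set
$$
\cE(\kappa):=\int\Theta(\kappa)\dif\nu,\qquad\cG^\kappa f(x):=\int\big(f(x+z)-f(x)\big)(\kappa(z)-1)\nu(\dif z).
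$$
If $\alpha=2$, then $\kappa_t\in\mR^d$ is predictable and $(Z-Z_0-\int_0^\cdot\kappa_t\dif t)/\sqrt2$ is a Brownian motion. We set $\cE(\kappa):=|\kappa|^2/4$ and $\cG^\kappa f:=\kappa\cdot\nabla f$.

In both cases the operator in It\^o's formula for $Z$ is $\fL+\cG^{\kappa_t}$, and
\begin{equation}\label{Gbound}
\|\cG^\kappa\phi_j\|_1\lesssim2^{j\alpha/2}\sqrt{\cE(\kappa)}+\cE(\kappa).
\end{equation}
For $\alpha<2$ this follows from the Cauchy--Schwarz inequality, because $|k-1|\lesssim\sqrt{\Theta(k)}+\Theta(k)$, $\|\phi_j-\tau_z\phi_j\|_1\lesssim1\wedge2^j|z|$ and $\int(1\wedge2^j|z|)^2\nu(\dif z)\lesssim2^{j\alpha}$. For $\alpha=2$ it is immediate.

\begin{lemma}\label{girs}
{\rm(a)} On the canonical space $\mD$, suppose that $Z$ is adapted and that under $P$ it is stable for the canonical filtration, with $Z_0\sim\mu_0$. If $H(Q|P)<\infty$, then under $Q$ the process $Z$ is stable with some control $\kappa$, and
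$$
H(Q\circ Z_0^{-1}|\mu_0)+\mE_Q\int_0^T\cE(\kappa_t)\dif t\le H(Q|P).
$$
{\rm(b)} Let $Z^1,\dots,Z^N$ be stable with controls $\kappa^i$ in a common filtration, with $[Z^i,Z^j]=0$ for $i\ne j$. Then $\mathbf Z=(Z^1,\dots,Z^N)$ satisfies
$$
H(\Law(\mathbf Z)|\mW^{\otimes N})\le H(\Law(\mathbf Z_0)|\mu_0^{\otimes N})+\sum_i\mE\int_0^T\cE(\kappa^i_t)\dif t .
$$
\end{lemma}

\begin{proof}
Part (a) is Girsanov's theorem under a finite entropy condition; see \cite[Theorem III.3.24]{JS03} and \cite{Le12}.

For (b), assume that the right side is finite. Let $F$ be a function on $\mD^N$ of the form \eqref{cyl}, and put $v_t:=\log\mW^{\otimes N}[\e^F|\sF_t]$. Between consecutive times $t_l$, this is a smooth function of the current position, and $\p_tv+\sum_i\e^{-v}\fL_{x_i}\e^v=0$. We have
$$
\fL f+\cG^\kappa f\le\e^{-f}\fL\e^f+\cE(\kappa),
$$
by $ky\le\e^y-1+\Theta(k)$ if $\alpha<2$ and by $\kappa\cdot y\le|y|^2+|\kappa|^2/4$ if $\alpha=2$. It\^o's formula therefore gives $\mE F(\mathbf Z)\le\mE v_0(\mathbf Z_0)+\sum_i\mE\int_0^T\cE(\kappa^i_t)\dif t$. Finally,
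$$
\mE v_0(\mathbf Z_0)\le H(\Law(\mathbf Z_0)|\mu_0^{\otimes N})+\log\<\mW^{\otimes N},\e^F\>,
$$
and we take the supremum over $F$.
\end{proof}

\section{Uniform estimates for SDEs and particle systems}\label{S3}

\subsection{The linear SDE}
For $q\in\cP(\mD)$ let $B^n_t:=S_nK_t*q_t$. Let $P^n$ be the law of the solution of \eqref{lin} with drift $B^n$, and let $Q^n_{r,t}$ be its transition operators. For fixed $n$ we note that
\begin{equation}\label{cont}
\int_0^T\|S_nK_t*(q'_t-q_t)\|_\infty\dif t\to0\qquad\text{as }q'\to q\text{ in }\cP(\mD).
\end{equation}
Indeed, $S_nK$ is bounded and Lipschitz, and $q_t'\to q_t$ weakly for all but countably many $t$.

\begin{lemma}\label{linear}
Uniformly in $n$ and $q$, for $s\in[\beta,\sigma']$ and $f\in C_b^\infty$,
\begin{equation}\label{grad}
\|Q^n_{r,t}f\|_{\bC^{\sigma'}}\lesssim(t-r)^{-\frac{\sigma'-s}\alpha}\|f\|_{\bC^s}.
\end{equation}
If $q$ is admissible, then \eqref{lin} has a unique weak solution and $P^n\to\Gamma(q)$. At most one admissible $q$ satisfies $q=\Gamma(q)$.
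\end{lemma}

\begin{proof}
Put $u_r:=Q^n_{r,t}f$ and $k(t):=t^{-(\sigma'-\beta)/\alpha}$, which is integrable. Then
$$
\|u_r\|_{\bC^{\sigma'}}\lesssim(t-r)^{-\frac{\sigma'-s}\alpha}\|f\|_{\bC^s}+\int_r^tk(r'-r)\|u_{r'}\|_{\bC^{\sigma'}}\dif r'.
$$
For $\alpha>1$ this follows from Duhamel's formula, \eqref{heat} and \eqref{M}. For $\alpha\le1$, apply Lemma \ref{MP} backward in time to $\cR_ju$, with $U=B^n$. The source is the commutator $[\cR_j,B^n]\cdot\nabla u$, which is bounded by $C2^{-j\beta}\|\nabla u\|_\infty$. Gronwall's inequality now gives \eqref{grad}.

Let $q$ be admissible. Then $\|B^n_t\|_\infty\lesssim\|B^q_t\|_\infty$ and $B^n\to B^q$ in $L^1_TL^\infty$. So $(P^n)$ is tight, and its limit points solve \eqref{lin}. For any weak solution, It\^o's formula and \eqref{grad} give
$$
\big|\mE[f(X_t)|\sF_r]-Q^n_{r,t}f(X_r)\big|\lesssim\|f\|_{\bC^{\sigma'}}\|B^q-B^n\|_{L^1_TL^\infty}\to0 .
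$$
This determines the law of the solution.

Finally, let $q=\Gamma(q)$ and $q'=\Gamma(q')$, and put $y(t):=\|B^{q'}_t-B^q_t\|_\infty$. Apply It\^o's formula under $q$ and $q'$ to $u_r(X_r)$, with $f=S_lK_t(x-\cdot)$. Using \eqref{grad} with $s=\beta$ and letting $l\to\infty$, we get $y\lesssim k\star(y+\|B^q-B^n\|_\infty)$. Gronwall's inequality and $n\to\infty$ give $y=0$. Hence $q=q'$.
\end{proof}

\subsection{An exponential Krylov estimate}

\begin{lemma}\label{krylov}
There is $C_0$, independent of $N$ and $\eps>0$, with the following property. Let $g^{ij}\in L^\infty_TC_b^\infty(\mR^{2d})$ satisfy $\|g^{ij}_t(\cdot,y)\|_{\bC^{-\eta}}\le1$ for all $i,j,t,y$. Then the system with kernel $K^\eps$, started at any time $s$ from any configuration, satisfies
$$
\mE\exp\Big\{\frac1N\sum_{i\ne j}\int_s^Tg^{ij}_r(X^i_r,X^j_r)\dif r\Big\}\le\e^{C_0N}.
$$
\end{lemma}

\begin{proof}
For $\alpha\le1$ the $g^{ij}$ are bounded by $1$ and the claim is trivial. Let $\alpha>1$ and $\theta:=(\eta+\sigma)/\alpha<1$. By the Markov property, it is enough to prove the bound $2^{N+1}$ on every interval $[s,t]$ of length at most $\tau$, for some $\tau>0$ independent of $N$ and $\eps$.

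\step1 Expansion. Let $P^{(i)}_t$ act in the variable $x_i$, and put
$$
\bP_t:=\prod_iP_t^{(i)},\qquad V^{ij}_r:=K^\eps_r(x_i-x_j)\cdot\nabla_{x_i}+g^{ij}_r(x_i,x_j).
$$
By the Feynman--Kac and Duhamel formulas, the expectation over $[s,t]$, as a function of the initial configuration, equals
\begin{equation}\label{dyson}
\sum_{n\ge0}\frac1{N^n}\sum_{i_1\ne j_1,\dots,i_n\ne j_n}\int_{s<t_1<\dots<t_n<t}\bP_{t_1-s}V^{i_1j_1}_{t_1}\bP_{t_2-t_1}\cdots V^{i_nj_n}_{t_n}\bP_{t-t_n}1\ \dif t_1\cdots\dif t_n .
\end{equation}
For fixed $N$ and $\eps$ the iteration converges, because the coefficients are bounded and $\|\nabla\bP_rf\|_\infty\le C_Nr^{-1/\alpha}\|f\|_\infty$.

\step2 One term. Say that the labels $i_l$ and $j_l$ \emph{occur} at time $t_l$, and that all labels occur at $s$ and at $t$. Let $a_l$ be the distance from $t_l$ to the previous occurrence of $i_l$, and let $b_l$ be the distance to its next occurrence.

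Freezing all variables except $x_i$, we obtain from \eqref{M}, \eqref{heat} and \eqref{prod} that
$$
\|P^{(i)}_{a/2}V_r^{ij}P^{(i)}_{b/2}f\|_\infty\le C_1a^{-\eta/\alpha}b^{-\sigma/\alpha}\|f\|_\infty ,
$$
with $C_1$ independent of $N$ and $\eps$. The operator $P^{(k)}$ commutes with $V^{ij}$ whenever $k\notin\{i,j\}$. We may therefore collect the factors $P^{(k)}$ between two consecutive occurrences of $k$, split their product into two equal halves, and move one half next to each occurrence. Then $V_{t_l}^{i_lj_l}$ stands between $P^{(i_l)}_{a_l/2}$ and $P^{(i_l)}_{b_l/2}$, and all the remaining factors contract $L^\infty$. So the integrand in \eqref{dyson} is bounded by
$$
C_1^n\prod_la_l^{-\eta/\alpha}b_l^{-\sigma/\alpha}\le C_1^n\prod_la_l^{-\theta}+C_1^n\prod_lb_l^{-\theta},
$$
where we used the weighted inequality of arithmetic and geometric means. By time reversal, the two terms contribute equally to \eqref{dyson}. It remains to bound the contribution of the first by $2^N$.

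\step3 Summation. For $r\in[s,t]$ and $\mathbf s=(s_1,\dots,s_N)\in[s,r]^N$, define $F_0:=1$ and
$$
F_{n+1}(r,\mathbf s):=1+\frac{C_1}N\sum_{i\ne j}\int_r^t(r'-s_i)^{-\theta}F_n(r',\mathbf s^{ij,r'})\dif r',
$$
where $\mathbf s^{ij,r'}$ is $\mathbf s$ with $s_i$ and $s_j$ replaced by $r'$. The entry $s_k$ records the last occurrence of $k$. Thus $F_n(s,(s,\dots,s))$ is the contribution of all orders up to $n$. Put
$$
\psi(r,s'):=1+4C_1\int_r^t(r'-s')^{-\theta}\dif r',\qquad\Psi(r,\mathbf s):=\prod_{k=1}^N\psi(r,s_k).
$$
Choose $\tau$ with $4C_1\tau^{1-\theta}\le1-\theta$, so that $1\le\psi\le2$. Then $\Psi(r',\mathbf s^{ij,r'})\le4\prod_{k\ne i}\psi(r',s_k)$. If $F_n\le\Psi$, it follows that
\begin{align*}
F_{n+1}(r,\mathbf s)&\le1+\int_r^t\sum_i4C_1(r'-s_i)^{-\theta}\prod_{k\ne i}\psi(r',s_k)\dif r'\\
&=1-\int_r^t\p_{r'}\Psi(r',\mathbf s)\dif r'=\Psi(r,\mathbf s).
\end{align*}
By induction, $F_n\le\Psi\le2^N$ for all $n$.
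\end{proof}

\subsection{Compactness}
Let $\eps_N>0$ tend to $0$. Write $K^N:=K^{\eps_N}$, and let $\mP_N$ be the law on $\mD^N$ of the corresponding system. On $\mD^N$ define
$$
A^i_t:=\frac1N\sum_{j\ne i}\int_0^tK^N_r(X^i_r-X^j_r)\dif r,\qquad Z^i:=X^i-A^i .
$$

\begin{proposition}\label{compact}
Suppose that $H(\mQ_N|\mP_N)\le MN$ along a sequence $N\to\infty$. Then the laws under $\mQ_N$ of $m^N:=\frac1N\sum_i\delta_{(X^i,A^i)}\in\cP(\mD\times\mC)$ are tight. Let $m$ be a limit in law and $q$ its first marginal. Then almost surely $q$ is admissible and
\begin{equation}\label{closed}
A=\int_0^\cdot B^q_t(X_t)\dif t\qquad\text{for $m$-a.e. }(X,A).
\end{equation}
\end{proposition}

\begin{proof}
\step1 Tightness. Define $A^{i,k}$ like $A^i$, with $\cR_kK^N$ in place of $K^N$. We have $\|\cR_kK_t^N\|_{\bC^{-\eta}}\lesssim2^{-k\vartheta}$, and $A^{i,k}$ is $C2^k$-Lipschitz in time. For each $i$, choose a signed coordinate vector $u_i$ and a time $t_i\in\{l4^{-k-1}T:1\le l\le4^{k+1}\}$. If $c$ is small, Lemma \ref{krylov} applies to
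$$
g^{ij}_t(x,y)=c2^{k\vartheta}\mathbf 1_{\{t\le t_i\}}\,u_i\cdot\cR_kK^N_t(x-y).
$$
Sum over the $(2d\,4^{k+1})^N$ choices. Since $A^{i,k}$ varies by at most $C2^{-k}$ between grid points, we get
$$
\mE_{\mP_N}\exp\Big\{c'2^{k\vartheta}\sum_i\|A^{i,k}\|_\infty\Big\}\le\e^{C(k+2)N}.
$$
The variational formula for the entropy gives
\begin{equation}\label{tail}
\frac1N\sum_i\mE_{\mQ_N}\|A^{i,k}\|_\infty\lesssim(M+k+2)2^{-k\vartheta}.
\end{equation}
Thus, for every $n$, $A^i$ is the sum of a $C2^n$-Lipschitz path and a remainder of mean size $O(2^{-n\vartheta/2})$. Hence the averaged laws of the $A^i$ are tight in $\mC$. By superadditivity and convexity, the averaged law of the $Z^i$ has entropy at most $M$ with respect to $\mW$, so these laws are tight too. Therefore the mean measures of $m^N$ are tight, and so are the laws of $m^N$.

\step2 Admissibility. Let $\varphi^1,\varphi^2,\dots$ be dense in the unit ball of $C_0([0,T]\times\mR^d)$. Since $\|\cR_k\varphi_t^l\|_{\bC^{-\eta}}\lesssim2^{-k\eta}$, Lemma \ref{krylov} yields
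$$
\mE_{\mP_N}\exp\Big\{c2^{k\eta}(N-1)\max_{l\le l_0}\int_0^T\<\mu^N_t,\cR_k\varphi^l_t\>\dif t\Big\}\le l_0\e^{C_0N}.
$$
Use the variational formula again, and let first $N\to\infty$ and then $l_0\to\infty$. We find $\mE\int_0^T\|\cR_kq_t\|_1\dif t\lesssim(1+M)2^{-k\eta}$. By \eqref{conv}, almost surely $B^q\in L^1_T\bC^s$ for $s<\vartheta$.

\step3 The equation. By \eqref{cont}, the functional
$$
D_n(m):=\int1\wedge\Big\|A-\int_0^\cdot S_nB_t^q(X_t)\dif t\Big\|_\infty m(\dif X,\dif A)
$$
is continuous. For fixed $n$ we have $S_nK^N\to S_nK$ uniformly, and the omitted term $j=i$ is $O(1/N)$. So \eqref{tail} gives $\mE D_n(m)=O(2^{-n\vartheta/2})$. Almost surely $S_nB^q\to B^q$ in $L^1_TL^\infty$, and \eqref{closed} follows from Fatou's lemma.
\end{proof}

\begin{proposition}\label{wp}
For each $N$, the system \eqref{PS} has a solution. The law of $(X^i)_{i\le N}$ is unique and does not depend on the mollifier.
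\end{proposition}

\begin{proof}
Constants in this proof may depend on $N$. Estimate \eqref{tail} with $\mQ_N=\mP_N$ holds uniformly in $\eps$. It gives tightness of $(X^i,Z^i)_{i\le N}$ as $\eps\to0$, and limit points have no fixed jump times. For $\alpha\le1$ they are weak solutions of an SDE with drift in $L^\infty_T\bC^\beta(\mR^{Nd})$ and non-degenerate symmetric $\alpha$-stable noise. Such solutions are unique in law for $\beta>1-\alpha$, by \cite[Theorem 1.1]{CZZ21}.

Let $\alpha>1$. For $u$ on $\mR^{Nd}$, let $|u|_s$ be the supremum of its $\bC^s$ norms in one variable $x_i$, taken over $i$ and over the other variables. Suppose that $\|F\|_{\bC^{-a}}\le1$ in some variable $x_i$, uniformly in the others, with $a>0$. Writing $\bP_t=\bP_{t/2}\bP_{t/2}$, we get $|\bP_tF|_s\lesssim t^{-(s+a)/\alpha}$ for $s>0$.

Let $u^\eps_r$ solve the backward Kolmogorov equation for the kernel $K^\eps$, with $u_t^\eps=f\in C_b^\infty$. Duhamel's formula, \eqref{M} and Gronwall's inequality give $\sup_{\eps,r}|u^\eps_r|_{\sigma'}<\infty$. By \eqref{small},
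$$
|u_r^\eps-u_r^{\eps'}|_\sigma\le C\int_r^t(r'-r)^{-\frac{\sigma+\eta}\alpha}\big(|u^\eps_{r'}-u^{\eps'}_{r'}|_\sigma+(\eps+\eps')^\vartheta\big)\dif r',
$$
even for two different mollifiers. So the transition operators converge strongly on bounded uniformly continuous functions. This identifies the finite-dimensional laws of every limit point.
\end{proof}

\section{Laws of finite entropy}\label{S4}

In this section we fix $q$ with $I(q)<\infty$, and constants may depend on $q$. Write $B:=B^q$ and $Z:=X-\int_0^\cdot B_t(X_t)\dif t$. By Lemma \ref{girs}(a), under $q$ the process $Z$ is stable with a control $\kappa$, and $h(t):=\mE_q\cE(\kappa_t)$ satisfies
\begin{equation}\label{cost}
H(q_0|\mu_0)+\int_0^Th(t)\dif t\le I(q).
\end{equation}

\subsection{Regularity of the time marginals}
Let $U:=S_jB$ if $\alpha<2$, and $U:=0$ if $\alpha=2$. Put
$$
\fc_{j,t}(x,y):=\div_x\big[\phi_j(y-x)\big(B_t(y)-U_t(x)\big)\big].
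$$
By It\^o's formula, the function $w_t(x):=\cR_jq_t(x)=\mE_q\phi_j(X_t-x)$ solves
\begin{equation}\label{FP}
\p_tw=\fL w-\div(Uw)-\mE_q\fc_{j,t}(\cdot,X_t)+\mE_q(\cG^{\kappa_t}\phi_j)(X_t-\cdot).
\end{equation}
Let $\ell_s(t):=\|B_t\|_{\bC^s}$ for $s\in(0,1)$. For $\alpha<2$ we have
\begin{equation}\label{comm}
\|\fc_j(\cdot,y)\|_1\lesssim2^{j(1-s)}\ell_s,\qquad\|\fc_j(\cdot,y')-\fc_j(\cdot,y)\|_1\lesssim2^j(1\wedge|y'-y|)^s\ell_s .
\end{equation}
The first bound follows from $|B(y)-U(x)|\lesssim\ell_s(|x-y|^s+2^{-js})$ and $\|\nabla U\|_\infty\lesssim2^{j(1-s)}\ell_s$. It implies the second when $|y'-y|\ge2^{-j}$. Otherwise, write the difference as
$$
\div_x\big[\phi_j(y'-x)(B(y')-B(y))\big]+\div_x\big[(\phi_j(y'-x)-\phi_j(y-x))(B(y)-U(x))\big].
$$
The $L^1$ norms of these terms are at most $C2^j|y'-y|^s\ell_s$ and $C2^{j(2-s)}|y'-y|\ell_s$, which proves \eqref{comm}. For $\alpha=2$ we have instead
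\begin{equation}\label{comm2}
\|\fc_j(\cdot,y)\|_1\lesssim2^j\ell_s,\qquad\|\fc_j(\cdot,y')-\fc_j(\cdot,y)\|_1\lesssim2^j(2^j|y'-y|)^s\ell_s .
\end{equation}

For a nonnegative $f\in L^1(0,T)$ put
$$
G_j[f]:=e_j+e_j\star\big(2^{j\alpha/2}\sqrt f+f\big),\qquad g_s[f]:=\sum_j2^{j(s-\beta)}G_j[f].
$$
Since $\|e_j\|_{L^1}\lesssim2^{-j\alpha}$ and $\|e_j\|_{L^2}\lesssim2^{-j\alpha/2}$, Young's inequality gives $\|G_j[f]\|_{L^2}\lesssim2^{-j\alpha/2}(1+\|f\|_{L^1})$. Hence
\begin{equation}\label{gL2}
g_s[f]\in L^2(0,T)\qquad\text{for every }s<\beta+\tfrac\alpha2 .
\end{equation}

\begin{proposition}\label{reg}
We have $B\in L^2_T\bC^\gamma$ for every $\gamma<\beta+\frac\alpha2$.
\end{proposition}

\begin{proof}
Let $0<s'\le s<\beta+\frac\alpha2$, and suppose first that $\alpha<2$. Apply Lemma \ref{MP} to \eqref{FP}. By \eqref{Gbound} and \eqref{comm},
$$
\|\cR_jq_t\|_1\lesssim G_j[h](t)+2^{j(1-s')}(e_j\star\ell_{s'})(t).
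$$
Together with \eqref{conv}, this gives
$$
\ell_s\lesssim g_s[h]+k_{s-s'}\star\ell_{s'},\qquad k_a:=\sum_j2^{j(1+a-\beta)}e_j .
$$
The function $k_a$ is integrable for $a<\alpha+\beta-1$. Since $q$ is admissible, $\ell_{s'}\in L^1$ for small $s'$. Taking $s=s'$, we get $\ell_{s'}\in L^2$ from \eqref{gL2} and Gronwall's inequality. We can then raise the exponent in finitely many steps, each smaller than $\alpha+\beta-1$.

For $\alpha=2$, \eqref{comm2} gives the same inequality with $k_s$ in place of $k_{s-s'}$. This kernel is integrable because $s<\beta+1$, and we conclude in the same way.
\end{proof}

\subsection{Tracking by small jumps}
Fix $\gamma\in(1-\frac\alpha2,\beta+\frac\alpha2)$. This is possible because $\beta>1-\alpha$. Let $\delta>0$, let $\lambda\in L^2(0,T)$ be nonnegative, and let $\pi$ be the projection of $\mR^d$ onto the closed ball of radius $4\delta$ about the origin.

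An \emph{input} is a pair $\omega=(X,\Pi)$ of independent objects. The path $X$ has law $q$. The measure $\Pi(\dif t,\dif\xi)$ is a Poisson random measure on $[0,T]\times\{|\xi|\le1\}$, with rate $\lambda_t$ and uniformly distributed marks $\xi$. For $\alpha=2$ we take $\Pi=0$. Given an input and a path $A\in\mC$, let $Y=\mathcal Y(\omega,A)$ be the solution of $Y=Z+A+\Xi$, where
\begin{equation}\label{feedback}
\Xi_t:=\begin{cases}\displaystyle\int_0^t\!\!\int\big(\delta\xi-\pi(Y_{r-}-X_{r-})\big)\Pi(\dif r,\dif\xi),&\alpha<2,\\[3mm]
\displaystyle-\int_0^t\lambda_r\,\pi(Y_r-X_r)\dif r,&\alpha=2.\end{cases}
\end{equation}
For $\alpha<2$ the inserted jumps have size at most $5\delta$. As long as $|Y-X|\le4\delta$, each of them resets $Y-X$ to $\delta\xi$.

\begin{proposition}\label{track}
For all small $\delta$ one can choose a deterministic $\lambda=\lambda^\delta$ such that
\begin{equation}\label{cheap}
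\lim_{\delta\to0}\delta^\alpha\|\lambda^\delta\|_{L^2}^2=0
\end{equation}
and the following holds. Let a filtered probability space carry an adapted input $\omega$ and an adapted continuous process $A$. Put $Y:=\mathcal Y(\omega,A)$ and $q':=\Law(Y)$. Assume that
\begin{itemize}
\item[(a)] every martingale in the filtration of $\omega$ is a martingale in the given filtration;
\item[(b)] $q'$ is admissible and $A=\int_0^\cdot B^{q'}_t(Y_t)\dif t$.
\end{itemize}
Then $\mP(\|Y-X\|_\infty>3\delta)\le\delta$.
\end{proposition}

\begin{proof}
\step1 Choice of the rate. Put $\ell:=\ell_\gamma$ and $g:=g_\gamma[h+\ell^2]$. Both lie in $L^2(0,T)$, by Proposition \ref{reg} and \eqref{gL2}. Choose $\zeta>0$ with
$$
2\zeta<\min\Big\{2\gamma+\alpha-2,\ \frac{(1-\gamma)(\alpha+\beta-1)}{1-\beta}\Big\}.
$$
Let $j_0$ be the largest integer with $2^{j_0(1-\beta)}\le\delta^{\gamma-1}$, and put $k:=\sum_{j>j_0}2^{j(1-\beta)}e_j$. Then
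$$
\|k\|_{L^1}\lesssim2^{-j_0(\alpha+\beta-1)}\lesssim\delta^{2\zeta}.
$$
Let $C_*$ be a large constant, independent of $\delta$, to be fixed below. For small $\delta$, the Neumann series gives a positive solution of
\begin{equation}\label{veq}
v=C_*\delta^\gamma(1+g+\ell)+C_*\delta^{-\zeta}k\star v,
\end{equation}
with $\|v\|_{L^2}\le2C_*\delta^\gamma\|1+g+\ell\|_{L^2}$. Set $\lambda:=\delta^{-1-\zeta}v$. Then $\delta^\alpha\|\lambda\|_{L^2}^2=O(\delta^{2\gamma+\alpha-2-2\zeta})$, which proves \eqref{cheap}.

For $\alpha<2$, cut $[0,T]$ into consecutive intervals on which $\int v=\delta/2$, followed by a remaining interval on which $\int v<\delta/2$. Let $\Omega_0$ be the event that $\Pi$ has an atom in the interior of each of the former. For small $\delta$,
$$
\mP(\Omega_0^c)\le2\delta^{-1}\|v\|_{L^1}\exp(-\delta^{-\zeta}/2)\le\delta .
$$
The event $\Omega_0$ is independent of $X$, and hence of $\kappa$. On $\Omega_0$, every open interval without atoms satisfies $\int v\le\delta$. For $\alpha=2$, let $\Omega_0$ be the whole space.

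\step2 A small drift error keeps the paths close. Put $D:=Y-X$ and $y(t):=\|B^{q'}_t-B_t\|_\infty$. Since $y\in L^1(0,T)$, there is $\tau>0$ such that $\int y\le\delta$ over every interval of length $\tau$. Suppose that, for some $t_0\in[0,T)$,
\begin{equation}\label{ind}
y\le v/2\qquad\text{a.e. on }[0,t_0].
\end{equation}
This is true for $t_0=0$. With $t_1:=(t_0+\tau)\wedge T$, we claim that
\begin{equation}\label{close}
\sup_{t\le t_1}|D_t|\le3\delta\qquad\text{on }\Omega_0 .
\end{equation}
Take $C_*$ so large that $|B_t(x')-B_t(x)|\le v(t)/2$ whenever $|x'-x|\le4\delta$. Up to the first time at which $|D|$ reaches $4\delta$, we then have $|B_t^{q'}(Y_t)-B_t(X_t)|\le y+v/2$.

If $\alpha<2$, then $|D|\le\delta$ at time $0$ and just after each atom. Before the next atom, $D$ is continuous and moves by at most $\int v+\int_{t_0}^{t_1}y\le2\delta$. If $\alpha=2$, then $\frac{\dif}{\dif t}|D|\le y+v/2-\lambda\delta\le y-v/2$ whenever $\delta\le|D|\le4\delta$, so $|D|\le2\delta$. In both cases the level $4\delta$ is not reached, and \eqref{close} follows.

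\step3 Close paths have a small drift error. In this step $t\le t_1$, and the constants do not depend on $C_*$. Put $w^j_t:=\cR_j(q'_t-q_t)$. By \eqref{close},
\begin{equation}\label{low}
\|w^j_t\|_1\lesssim\mE(1\wedge2^j|D_t|)\lesssim2^j\delta .
\end{equation}
For large $j$ we need a better bound. By (a), $Z$ and $\Pi$ keep their characteristics in the given filtration. Apply It\^o's formula to $\phi_j(Y_t-x)$ and subtract \eqref{FP}. We get $w_0^j=0$ and
$$
\p_tw^j=\fL w^j-\div(Uw^j)+f_1+f_2+f_3+f_4,
$$
where $f_4$ is the contribution of $\Xi$ and
\begin{align*}
f_1&:=\mE\big[(B_t^{q'}-B_t)(Y_t)\cdot(\nabla\phi_j)(Y_t-\cdot)\big],\\
f_2&:=\mE\big[\fc_{j,t}(\cdot,X_t)-\fc_{j,t}(\cdot,Y_t)\big],\\
f_3&:=\mE\big[(\cG^{\kappa_t}\phi_j)(Y_t-\cdot)-(\cG^{\kappa_t}\phi_j)(X_t-\cdot)\big].
\end{align*}
Since $\|\nabla\phi_j\|_1\lesssim2^j$, we have
$$
\|f_1\|_1\lesssim2^jy,\qquad\|f_4\|_1\lesssim2^j\delta\lambda=2^j\delta^{-\zeta}v .
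$$
By \eqref{close} and \eqref{comm}, $\|f_2\|_1\lesssim2^j\delta^\gamma\ell\le2^jv$ if $\alpha<2$. If $\alpha=2$, then \eqref{comm2} gives $\|f_2\|_1\lesssim(2^j\delta)^\gamma2^{j\alpha/2}\ell$.

For $f_3$ we use Bernstein's inequality, \eqref{Gbound}, and the independence of $\Omega_0$ and $\kappa$:
$$
\|f_3\|_1\lesssim\mE\Big[\big(1\wedge2^j\delta+\mathbf 1_{\Omega_0^c}\big)\|\cG^{\kappa_t}\phi_j\|_1\Big]\lesssim(2^j\delta)^\gamma\big(2^{j\alpha/2}\sqrt h+h\big).
$$
Lemma \ref{MP} now gives
\begin{equation}\label{high}
\|w^j\|_1\lesssim2^je_j\star(y+\delta^{-\zeta}v)+(2^j\delta)^\gamma G_j[h+\ell^2].
\end{equation}
Insert \eqref{low} for $j\le j_0$ and \eqref{high} for $j>j_0$ into \eqref{conv}. This yields
$$
y\le C_2\big[\delta^\gamma(1+g)+\delta^{-\zeta}k\star v+k\star y\big]\qquad\text{a.e. on }[0,t_1],
$$
where $C_2$ does not depend on $\delta$, $C_*$, $t_1$ or $A$.

Fix $C_*\ge4C_2$. By \eqref{veq}, we have $y\le v/4+C_2k\star y$ and $C_2k\star(v/2)\le v/4$. Hence
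$$
(y-v/2)^+\le C_2k\star(y-v/2)^+ ,
$$
and Gronwall's inequality gives \eqref{ind} with $t_1$ in place of $t_0$. After finitely many repetitions of Steps 2 and 3, we reach \eqref{close} with $t_1=T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

We first treat the case $\eps_N>0$, with the notation of Proposition \ref{compact}.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $O_N\subset\cP(\mD)$ be Borel sets with $\mP_N(\mu^N\in O_N)\ge\e^{-N(M+o(1))}$ along a sequence $N\to\infty$. Then there is $q$ with $I(q)\le M$ such that $\operatorname{dist}(q,O_N)\to0$ along a subsequence.
\end{proposition}

\begin{proof}
The conditional laws $\mQ_N:=\mP_N(\,\cdot\,|\,\mu^N\in O_N)$ have entropy at most $N(M+o(1))$ with respect to $\mP_N$. By Proposition \ref{compact}, the laws of $\mu^N$ under $\mQ_N$ converge along a subsequence, and the support of the limit contains an admissible $q$. Every open neighbourhood $O$ of $q$ satisfies $\liminf\mQ_N(\mu^N\in O)>0$. Hence $\operatorname{dist}(q,O_N)\to0$ and
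\begin{equation}\label{local}
\liminf\frac1N\log\mP_N(\mu^N\in O)\ge-M .
\end{equation}
It remains to show that $I(q)\le M$.

Let $F$ be as in \eqref{cyl}, with interior times at which $X$ is $q$-a.s. continuous. Fix $n$ and put $v_t:=\log P^n[\e^F|\sF_t]$. For $t\in[t_l,t_{l+1}]$, this is a smooth function of $X_{t_0},\dots,X_{t_l}$ and the current position. We write $\nabla$ for the gradient in the current position. Repeated use of \eqref{grad} with $s=\sigma'$ shows that $\|v_t\|_{\bC^{\sigma'}}\le C_F$ in that variable, uniformly in $n$.

By It\^o's formula and the independence of the noises, the exponential of
$$
\sum_i\Big[v_t(X^i)-\int_0^t\nabla v_r(X^i)\cdot\big(\dif A^i_r-B^n_r(X^i_r)\dif r\big)\Big]
$$
is a bounded $\mP_N$-martingale. Therefore
\begin{equation}\label{mart}
\mE_{\mP_N}\exp\big\{N\<\mu^N,F\>-R_1-R_2\big\}=\<P^n,\e^F\>^N,
\end{equation}
where
\begin{align*}
R_1&:=\frac1N\sum_{i\ne j}\int_0^T\nabla v_t(X^i)\cdot(K_t^N-S_nK_t^N)(X^i_t-X^j_t)\dif t,\\
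|R_2|&\le C_FN\Big(\int_0^T\|S_nK_t*(\mu^N_t-q_t)\|_\infty\dif t+o(1)\Big)\qquad\text{as }N\to\infty.
\end{align*}
By \eqref{small}, the integrands in $R_1$ have $\bC^{-\eta}$ norm at most $C_F2^{-n\vartheta}$ as functions of $X^i_t$. Apply Lemma \ref{krylov} on each interval $[t_l,t_{l+1}]$, conditionally on $\sF_{t_l}$. This gives $\mE_{\mP_N}\exp\{c_F2^{n\vartheta}R_1\}\le\e^{l_0C_0N}$ for some $c_F>0$.

Let $a>0$. By \eqref{cont}, we can choose $O$ so small that, for large $N$, the event $\mu^N\in O$ implies $\<\mu^N,F\>\ge\<q,F\>-a$ and $|R_2|\le aN$. Distinguish the cases $R_1\le aN$ and $R_1>aN$. From \eqref{local}, \eqref{mart} and Chebyshev's inequality we obtain
$$
M\ge\min\big\{\<q,F\>-\log\<P^n,\e^F\>-3a,\ \ c_F2^{n\vartheta}a-l_0C_0\big\}.
$$
Let $n\to\infty$, using Lemma \ref{linear}, and then let $a\to0$. Taking the supremum over $F$ gives $M\ge H(q|\Gamma(q))$.
\end{proof}

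Taking all the $O_N$ equal to one closed set, we obtain the upper bound in Theorem \ref{main}(i).

\subsection{The lower bound}
Let $I(q)<\infty$ and let $O$ be an open neighbourhood of $q$. Fix a small $\delta$, and take $\lambda$ from Proposition \ref{track}. Let $\omega^i=(X^i,\Pi^i)$ be independent inputs, with associated processes $Z^i$ and controls $\kappa^i$. In this subsection the $X^i$ are thus independent samples of $q$, and the particles are denoted by $Y^i$. We define them by
$$
Y^i=\mathcal Y(\omega^i,A^i)=Z^i+A^i+\Xi^i,\qquad A^i_t=\frac1N\sum_{j\ne i}\int_0^tK^N_r(Y^i_r-Y^j_r)\dif r .
$$
Since $K^N$ is Lipschitz, this system has a unique solution, and it is adapted to the inputs. Let $\mQ_N$ be the law of $(Y^i)_{i\le N}$.

\step1 The entropy. The $Y^i$ solve the particle system with noises $Z^i+\Xi^i$. These are stable with controls $\kappa^i+u^i$, and their mutual brackets vanish. Here $u^i_t=-\lambda_t\pi(Y^i_t-X^i_t)$ if $\alpha=2$. If $\alpha<2$, then $u_t^i(z)\nu(\dif z)$ is $\lambda_t$ times the uniform law on a ball of radius $\delta$ contained in $\{|z|\le5\delta\}$. In that case
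$$
\int(u^i_t)^2\dif\nu\lesssim\lambda_t^2\delta^{-2d}\int_{|z|\le5\delta}|z|^{d+\alpha}\dif z\lesssim\lambda_t^2\delta^\alpha .
$$
For $k,u\ge0$ we have $\Theta(k+u)-\Theta(k)\le u\log^+k+u^2/2$ and $(\log^+k)^2\le2\Theta(k)$. So $\Theta(k+u)\le(1+a)\Theta(k)+u^2/a$ for $a\in(0,1]$. Thus
$$
\cE(\kappa^i_t+u^i_t)\le(1+a)\cE(\kappa^i_t)+Ca^{-1}\lambda_t^2\delta^\alpha ,
$$
and the same bound is immediate for $\alpha=2$. The laws $\mQ_N$ and $\mP_N$ are the images of the respective noise laws under the same solution map. By Lemma \ref{girs}(b) and \eqref{cost},
\begin{equation}\label{ent}
\frac1NH(\mQ_N|\mP_N)\le(1+a)I(q)+Ca^{-1}\delta^\alpha\|\lambda\|_{L^2}^2 .
\end{equation}

\step2 The limit $N\to\infty$. By \eqref{ent} and Proposition \ref{compact}, the empirical measures of $(\omega^i,A^i)$ have tight laws. Let $m$ be a limit in law. By the law of large numbers, its first marginal is the law of an input. We check that almost surely $m$ satisfies conditions (a) and (b) of Proposition \ref{track}, for the filtration generated by $(\omega,A)$.

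The map $\mathcal Y$ is continuous at $(\omega,A)$ whenever the atoms of $\Pi$ occur at distinct times in $(0,T)$ at which $X$ does not jump. This holds for almost every input. Hence the empirical measures of $(Y^i,A^i)$ converge in law to the corresponding image of $m$. Proposition \ref{compact} then gives (b).

For (a), let $\sH_t$ be the $\sigma$-field generated by an input up to time $t$. Take a bounded Borel function $f$ of $\omega$, put $\tilde f:=f-\mE[f|\sH_t]$, and take a bounded continuous function $g$ of $A|_{[0,t]}$. Given all the inputs up to time $t$, the variables $g(A^i)$ are known, and the $\tilde f(\omega^i)$ are independent and centred. Hence
$$
\frac1N\sum_i\tilde f(\omega^i)g(A^i)\to0\qquad\text{in }L^2 .
$$
The law of an input does not depend on $N$. We may therefore approximate $\tilde f$ in $L^1$ of this law by bounded continuous functions, and pass to the limit. This gives $\<m,\tilde fg\>=0$ almost surely.

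Use this for a countable determining family of triples $(t,f,g)$, and recall that $A$ is continuous. We find that almost surely, under $m$ and for every $t$, the path $A|_{[0,t]}$ and $\omega$ are conditionally independent given $\sH_t$. This implies (a).

\step3 Conclusion. By Proposition \ref{track}, every limit in law of $\frac1N\sum_i\delta_{Y^i}$ lies almost surely within Prokhorov distance $3\delta$ of $q$. So $\mQ_N(\mu^N\in O)\to1$ if $\delta$ is small. We also have the entropy inequality
$$
-\mQ_N(\mu^N\in O)\log\mP_N(\mu^N\in O)\le H(\mQ_N|\mP_N)+\log2 .
$$
Together with \eqref{ent}, it gives
$$
\liminf_{N\to\infty}\frac1N\log\mP_N(\mu^N\in O)\ge-(1+a)I(q)-Ca^{-1}\delta^\alpha\|\lambda\|_{L^2}^2 .
$$
Let $\delta\to0$, using \eqref{cheap}, and then let $a\to0$. This proves the lower bound.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that $I(q^n)\le M$ for all $n$. By the lower bound, there are $N_n\uparrow\infty$ such that $\mu^{N_n}$ lies within distance $1/n$ of $q^n$ with probability at least $\e^{-N_n(M+1/n)}$. By Proposition \ref{upper}, a subsequence of $(q^n)$ converges to some $q$ with $I(q)\le M$. So the sublevel sets of $I$ are compact.

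Now allow $\eps_N=0$. For each such $N$, the definition of a solution provides $\eps_N'\in(0,1/N)$ such that the laws of $(X^i,Z^i)_{i\le N}$ for the kernels $K$ and $K^{\eps_N'}$ are within Prokhorov distance $\e^{-N^2}$. By Strassen's theorem, the two systems can be coupled so that their empirical measures are exponentially equivalent. An LDP with a good rate function is preserved under exponential equivalence \cite[Theorem 4.2.13]{DZ98}.

(ii) The regularity of $B^q$ is Proposition \ref{reg}. An SDE driven by $L$ with drift in $L^2_T\bC^\gamma$, $\gamma>1-\frac\alpha2$, has a pathwise unique strong solution. For $\alpha<2$ this is \cite[Theorem 1.1]{TW25}, and for $\alpha=2$ it is contained in \cite{GG25}. Thus $X=\Phi(Z)$ holds $\Gamma(q)$-a.s., where $\Phi$ is the strong solution map. It also holds $q$-a.s., since $q\ll\Gamma(q)$. The map $X\mapsto Z$ is therefore injective on a set of full measure, so it preserves relative entropy. Since it sends $\Gamma(q)$ to $\mW$, we get $I(q)=H(q\circ Z^{-1}|\mW)$.
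\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(i), $I$ has a zero $\mu$, and $\mu=\Gamma(\mu)$. The zero is unique by Lemma \ref{linear}. By Theorem \ref{main}(ii) it is the law of a strong solution $\Phi(Z)$ of \eqref{MV}. Let $m_*$ be the law of $(\Phi(Z),Z)$, and let $\hat m^N$ be the empirical measure of $(X^i,Z^i)$. We claim that, for every neighbourhood $O$ of $m_*$,
\begin{equation}\label{joint}
\limsup_{N\to\infty}\frac1N\log\mP(\hat m^N\notin O)<0 .
\end{equation}
By the coupling above, we may assume that $\eps_N>0$. If \eqref{joint} fails, then along a subsequence the laws conditioned on $\hat m^N\notin O$ have entropy $o(N)$. Under these laws $\mu^N\to\mu$ in probability, by the upper bound. Proposition \ref{compact} then gives $\hat m^N\to m_*$, a contradiction.

By Lusin's theorem there is a compact set $\mathcal K\subset\mD$, with $\mW(\mathcal K^c)<a/4$, on which $z\mapsto\Phi(z)-z\in\mC$ is continuous. The set
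$$
F:=\{(x,z):z\in\mathcal K,\ x-z\in\mC,\ \|x-\Phi(z)\|_\infty\ge a\}
$$
is relatively closed among the pairs with $x-z\in\mC$. Its closure is therefore $m_*$-null. By \eqref{joint}, the event $\hat m^N(F)\ge a/2$ has exponentially small probability. By Hoeffding's inequality, so does the event that at least $aN/2$ of the $Z^i$ lie outside $\mathcal K$. Outside these two events, fewer than $aN$ particles satisfy $\|X^i-\bar X^i\|_\infty\ge a$.
\end{proof}

\end{document}
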